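\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\m}{\bm{m}}
\newcommand{\n}{\bm{n}}
\newcommand{\bb}{\bm{b}}
\newcommand{\f}{\bm{f}}
\newcommand{\p}{\bm{p}}
\newcommand{\vv}{\bm{v}}
\newcommand{\z}{\bm{z}}
\newcommand{\M}{\bm{M}}
\newcommand{\B}{\bm{B}}
\newcommand{\W}{\bm{W}}
\newcommand{\vp}{\bm{\varphi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the classification and asymptotics of shrinkers\\
for the one-dimensional Landau--Lifshitz--Gilbert equation}
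\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guti\'errez and de Laire classified the backward self-similar solutions of the one-dimensional Landau--Lifshitz--Gilbert equation with damping $\alpha>0$. They also found the asymptotics of the profiles and showed that these approach great circles. We give a short, self-contained proof of these results. The classification follows from writing the profile equation as a polynomial first-order system. The asymptotics follow from differentiating two explicit linear combinations of the vectors of the Serret--Frenet frame. No elliptic regularity theory and no estimates of oscillatory integrals are needed.

The argument also gives explicit constants. In the remainder of the expansion it replaces $\alpha^{-5}$ by $\alpha^{-3}$, and in the distance to the limit circles it replaces $\alpha^{-2}$ by $\alpha^{-1/2}$.
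\end{abstract}

\section{Introduction}

\subsection{The Landau--Lifshitz--Gilbert equation and its shrinkers}

The magnetization $\M(x,t)\in\Sph$ of a one-dimensional isotropic ferromagnet is modelled by the Landau--Lifshitz--Gilbert equation \cite{LL,Gilbert}
\begin{equation}\label{LLG}\tag{LLG}
\partial_t\M=\beta\,\M\times\partial_{xx}\M-\alpha\,\M\times(\M\times\partial_{xx}\M).
\end{equation}
Here $\alpha\in[0,1]$ measures the damping and $\beta=\sqrt{1-\alpha^2}$. The endpoints $\alpha=0$ and $\alpha=1$ are the Schr\"odinger map equation and the harmonic map heat flow. The parabolic scaling of \eqref{LLG} leads to two kinds of self-similar solutions: \emph{expanders} $\f(x/\sqrt{t-T})$, defined for $t>T$, and \emph{shrinkers} $\f(x/\sqrt{T-t})$, defined for $t<T$.

Without damping the two kinds are exchanged by time reversal. Their profiles are the tangent vectors of the vortex filaments studied by Guti\'errez, Rivas and Vega \cite{GRV}. With damping, Guti\'errez and de Laire described the expanders in \cite{GL15,GL19} and the shrinkers in \cite{GL}. The survey \cite{survey} gives an account of both cases.

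\subsection{Goals and statements of the results}

Our aim is to give a simpler proof of the four main results of \cite{GL}, which we number as they are numbered there. From now on $\alpha\in(0,1]$.

A smooth map $\f:\R\to\Sph$ satisfies $-\f\times(\f\times\f'')=\f''+|\f'|^2\f$. It is therefore the profile of a shrinker exactly when
\begin{equation}\label{profile}
(\alpha\f'+\beta\,\f\times\f')'=\frac x2\,\f'-\alpha|\f'|^2\f\qquad\text{on }\R.
\end{equation}
A \emph{weak solution} is a map $\f\in H^1_{\loc}(\R;\Sph)$ for which \eqref{profile} holds in the sense of distributions. The first result is a rigidity statement.

\begin{thm}\label{thm:rigidity}
Every weak solution $\f$ of \eqref{profile} is smooth, and $|\f'(x)|=ce^{\alpha x^2/4}$ on $\R$, where $c=|\f'(0)|$.
\end{thm}

To list the solutions, fix $c>0$ and put
\begin{equation}\label{ktau}
k(x)=ce^{\alpha x^2/4},\qquad \tau(x)=-\frac{\beta x}{2}.
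\end{equation}
Let $(\m,\n,\bb)$ be the solution of the Serret--Frenet system
\begin{equation}\label{frenet}
\m'=k\n,\qquad \n'=-k\m+\tau\bb,\qquad \bb'=-\tau\n
\end{equation}
that equals the canonical basis of $\R^3$ at $x=0$. We write $\m_{c,\alpha}$ for $\m=(m_1,m_2,m_3)$ when the parameters need to be displayed.

\begin{prop}\label{prop:class}
The nonconstant solutions of \eqref{profile} are precisely the maps $\mathcal R\,\m_{c,\alpha}$ with $c>0$ and $\mathcal R\in SO(3)$.
\end{prop}

The main theorem describes the corresponding shrinkers in terms of the functions
\[
\Phi_\alpha(x)=\int_0^x e^{\alpha s^2/4}\,ds,\qquad
\delta(x)=\frac{\beta^2}{8c}\int_x^\infty s^2e^{-\alpha s^2/4}\,ds.
\]

\begin{thm}\label{thm:main}
Let $\alpha\in(0,1]$, $c>0$ and $T\in\R$, and set $\M(x,t)=\m_{c,\alpha}(x/\sqrt{T-t})$ for $t<T$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\M$ is a smooth solution of \eqref{LLG} on $\R\times(-\infty,T)$ with values in $\Sph$, and
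\[
|\partial_x\M(x,t)|=\frac{c}{\sqrt{T-t}}\,e^{\frac{\alpha x^2}{4(T-t)}}.
\]
\item The function $m_1$ is even, and the functions $m_2$, $m_3$ are odd.
\item For $j=1,2,3$ there are $\rho_j\in[0,1]$, $B_j\in[-1,1]$ and $\phi_j\in[0,2\pi)$, depending on $c$ and $\alpha$, such that, with $\theta_j(x)=c\Phi_\alpha(x)-\phi_j$,
\begin{align}
m_j(x)&=\rho_j\cos\theta_j(x)-\frac{\beta B_j}{2c}\,xe^{-\alpha x^2/4}+\rho_j\delta(x)\sin\theta_j(x)+r_j(x),\label{asym}\\
m_j'(x)&=ce^{\alpha x^2/4}\big(-\rho_j\sin\theta_j(x)+\rho_j\delta(x)\cos\theta_j(x)+\tilde r_j(x)\big),\label{asymder}
\end{align}
where
\begin{equation}\label{rem}
|r_j(x)|,\ |\tilde r_j(x)|\le\frac{8\beta}{\alpha^3c^2}\,x^2e^{-\alpha x^2/2}\qquad\text{for all }x\ge1.
\end{equation}
These constants satisfy $\sum_j\rho_j^2=2$, $\sum_jB_j^2=1$, and $\rho_j^2+B_j^2=1$ for each $j$.
\item Put $\rho_j^+=\rho_j$ and $(\rho_1^-,\rho_2^-,\rho_3^-)=(\rho_1,-\rho_2,-\rho_3)$. If $\pm x>0$, then
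\[
\lim_{t\to T^-}\Big(M_j(x,t)-\rho_j^\pm\cos\theta_j\Big(\frac{|x|}{\sqrt{T-t}}\Big)\Big)=0,\qquad j=1,2,3.
\]
\item For every $\vp\in W^{1,\infty}(\R;\R^3)$, the improper integral $\int_\R\M(x,t)\cdot\vp(x)\,dx$ converges, and it tends to $0$ as $t\to T^-$. Hence $\M(\cdot,t)\to0$ in the sense of tempered distributions.
\end{enumerate}
\end{thm}

By (i), the gradient blows up at every point as $t\to T^-$. In \cite{GL} the bound \eqref{rem} appears with $C\alpha^{-5}$ in place of $8\alpha^{-3}$, where $C$ is an unspecified universal constant.

The last result identifies the limit sets of the profile. Let $\boC^\pm$ be the great circles of $\Sph$ orthogonal to $\B^\pm=(\pm B_1,B_2,B_3)$. We measure the angle between them by $\vartheta=\arccos(2B_1^2-1)$, the angle between $\B^+$ and $-\B^-$.

\begin{thm}\label{thm:circles}
Let $\alpha\in(0,1]$ and $c>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
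\item If $\pm x\ge1$, then
\begin{equation}\label{dist}
\dist(\m(x),\boC^\pm)\le\frac{\sqrt2\,\beta}{c\sqrt\alpha}\,|x|e^{-\alpha x^2/4}.
\end{equation}
Consequently $\dist(\M(x,t),\boC^\pm)\to0$ as $t\to T^-$ whenever $\pm x>0$.
\item We have $\cos\vartheta\le-1+4\beta^2/(e\alpha c^2)$. Consequently
\[
\vartheta\ge\arccos\Big(-1+\frac{2\pi\beta^2}{\alpha c^2}\Big)\qquad\text{if }c\ge\beta\sqrt{\pi/\alpha},
\]
and $\vartheta\to\pi$ both as $c\to\infty$ with $\alpha$ fixed and as $\alpha\to1$ with $c$ fixed.
\end{enumerate}
\end{thm}

The constant corresponding to \eqref{dist} in \cite{GL} is $30\sqrt2\beta/(c\alpha^2)$. Our definition of $\vartheta$ is the one used in the proof in \cite[Section~4]{GL}. The statement of Theorem~1.4 in the arXiv version prints the supplementary angle, which equals $0$ when $\alpha=1$ and so cannot be the one intended in (ii).

\subsection{Comparison with earlier work}

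The only previous proof that we know is that of \cite{GL}. There, smoothness comes from the regularity theory of quasilinear elliptic systems and Schauder estimates. The expansion is obtained in two rounds. Integral formulas for $\bb$ and $\m+i\n$ give first approximations, which are then substituted back into the equations and treated with two lemmas on oscillatory integrals. The limit circles are located by means of a further lemma on algebraic relations among the $\rho_j$, $\phi_j$ and $B_j$.

Here smoothness is a property of ordinary differential equations, and the rest depends on the two identities of Lemma~\ref{lem:id}. The first shows that the vector $\bb+(\tau/k)\m$ has an integrable derivative, and this gives both parts of Theorem~\ref{thm:circles}. The second provides a correction of $\m+i\n$ that rotates with frequency $\sqrt{k^2+\tau^2}$, up to an error that is already as small as \eqref{rem} requires. One integration then gives the whole expansion. The term containing $\delta$ is explained by the difference between this frequency and $k$.

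Several ingredients are taken from \cite{GL}: the description \eqref{ktau}--\eqref{frenet} of the profiles, the differential equation for $|\f'|^2$, the use of $\m+i\n$, and the idea of proving (v) by parts. Our first identity is the differential form of the formula for $\bb$ in \cite[Proposition~3.2]{GL}. The principle behind the second is classical: one diagonalizes a linear system pointwise and then removes the leading error by a transformation close to the identity. See Levinson \cite{Levinson}, Harris and Lutz \cite{HL} and Eastham \cite{Eastham}. For a precessing spin this is akin to Berry's adiabatic iteration \cite{Berry}, and frames adapted to the Darboux vector $\tau\m+k\bb$ are studied in \cite{Menninger}. Our contribution is an explicit choice of correction whose error can be bounded uniformly in $c$ and $\alpha$ by inspection. No theorem from any of these works is used below.

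\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:rigidity} contains the proof of Theorem~\ref{thm:rigidity}. Proposition~\ref{prop:class} and Theorem~\ref{thm:main} are proved in Section~\ref{sec:prop}, and Theorem~\ref{thm:circles} in Section~\ref{sec:circles}.

\section{Rigidity of the profiles. Theorem~\ref{thm:rigidity}}\label{sec:rigidity}

Let $\f$ be a weak solution, and set $\p=\alpha\f'+\beta\,\f\times\f'\in L^2_{\loc}$. Almost everywhere we have $\f\cdot\f'=0$. Hence $\p$ is obtained by rotating $\f'$ about $\f$, so that
\[
\p\cdot\f=0,\qquad |\p|=|\f'|,\qquad \f'=\alpha\p-\beta\,\f\times\p.
\]
Thus, in the sense of distributions,
\begin{equation}\label{system}
\f'=\alpha\p-\beta\,\f\times\p,\qquad
\p'=\frac x2(\alpha\p-\beta\,\f\times\p)-\alpha|\p|^2\f.
\end{equation}
The right-hand sides are locally integrable, so $\f$ and $\p$ have continuous representatives. The right-hand sides are also polynomials in $(x,\f,\p)$, so by induction $\f$ and $\p$ are smooth. Multiplying the second equation by $2\p$ gives $(|\p|^2)'=\alpha x|\p|^2$. Therefore $|\f'(x)|=|\p(x)|=|\f'(0)|e^{\alpha x^2/4}$, which proves Theorem~\ref{thm:rigidity}.\qed

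\medskip
The Cauchy--Lipschitz theorem, applied to \eqref{system}, shows in addition that
\begin{equation}\label{unique}
\text{a solution $\f$ of \eqref{profile} is determined by $\f(0)$ and $\f'(0)$.}
\end{equation}

\section{Existence, uniqueness and asymptotics}\label{sec:prop}

\subsection{Classification of the profiles. Proposition~\ref{prop:class}}

The system \eqref{frenet} is linear with a smooth skew-symmetric matrix. Its solution is therefore smooth and global, and $(\m,\n,\bb)$ is a positively oriented orthonormal basis at every point. Thus $\alpha\m'+\beta\,\m\times\m'=k(\alpha\n+\beta\bb)$. Since $k'=\alpha xk/2$, the derivative of this vector is
\[
(\alpha k'-\beta k\tau)\n+(\beta k'+\alpha k\tau)\bb-\alpha k^2\m=\frac x2\,k\n-\alpha k^2\m .
\]
So $\m$ solves \eqref{profile}, and by rotation invariance so does $\mathcal R\m$ for every $\mathcal R\in SO(3)$.

Conversely, let $\f$ be a nonconstant solution. By Theorem~\ref{thm:rigidity}, $c=|\f'(0)|>0$. Choose $\mathcal R\in SO(3)$ whose first two columns are the orthonormal vectors $\f(0)$ and $\f'(0)/c$. Then $\f=\mathcal R\,\m_{c,\alpha}$ by \eqref{unique}.\qed

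\subsection{Asymptotics of the frame}

We equip $\C^3$ with its Hermitian norm and define
\[
\eps=\frac\tau k,\qquad \lambda=\sqrt{1+\eps^2},\qquad \eta=\frac{\eps'}{k},\qquad
\z=\m-\eps\bb+i(\lambda\n-\eta\bb).
\]
If $\eps$ were constant, $\z$ would solve $\z'=-ik\lambda\z$ exactly. The term $\eta\bb$ is there to cancel the leading effect of the variation of $\eps$. Note that
\begin{equation}\label{lambda}
0\le\lambda-1\le\min\{|\eps|,\eps^2/2\},\qquad |\lambda'|\le|\eps\eps'|.
\end{equation}

\begin{lemma}\label{lem:id}
On $\R$ we have
\begin{align}
(\bb+\eps\m)'&=\eps'\m,\label{id1}\\
\z'+ik\lambda\z&=i(\lambda'+\eps\eps')\n+\big((\lambda-1)\eps'-i\eta'\big)\bb.\label{id2}
\end{align}
In particular, $|\z'+ik\lambda\z|\le3|\eps\eps'|+|\eta'|$.
\end{lemma}

\begin{proof}
Identity \eqref{id1} holds because $\bb'+\eps\m'=(-\tau+\eps k)\n=0$. Next, write $\z=\vv+i\lambda\n-i\eta\bb$ with $\vv=\m-\eps\bb$. By \eqref{frenet},
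\[
\vv'=k\lambda^2\n-\eps'\bb,\qquad
(\lambda\n)'=\lambda'\n-k\lambda\vv,\qquad
(\eta\bb)'=\eta'\bb-\eps\eps'\n.
\]
These give $\z'$, and adding $ik\lambda\z=ik\lambda\vv-k\lambda^2\n+\lambda\eps'\bb$ yields \eqref{id2}. The last assertion follows from \eqref{lambda}.
\end{proof}

The first identity controls the binormal.

\begin{prop}\label{prop:b}
The limit $\B=\lim_{x\to\infty}\bb(x)\in\Sph$ exists, and
\begin{equation}\label{estb}
|\bb(0)-\B|\le\frac\beta c\sqrt{\frac2{e\alpha}},\qquad
|\bb(x)-\B|\le\sqrt{\frac2\alpha}\,\frac{\beta x}{k(x)}\quad\text{for }x\ge1.
\end{equation}
\end{prop}

\begin{proof}
On $[0,\infty)$, the function $-\eps(x)=\beta x/(2k(x))$ increases up to $x=\sqrt{2/\alpha}$ and then decreases to $0$. Hence, for $x\ge0$ and $y=\max\{x,\sqrt{2/\alpha}\}$,
\[
\int_x^\infty|\eps'|=2|\eps(y)|-|\eps(x)|.
\]
By \eqref{id1}, $\bb+\eps\m$ has a limit $\B$. This is also the limit of $\bb$, and
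\[
|\bb(x)-\B|\le|\eps(x)|+\int_x^\infty|\eps'|=\frac{\beta y}{k(y)}.
\]
For $x=0$ this is the first bound. For $x\ge1$, use $y\le x\sqrt{2/\alpha}$ and $k(y)\ge k(x)$.
\end{proof}

The second identity controls the other two vectors.

\begin{prop}\label{prop:w}
The limit $\W=\lim_{x\to\infty}e^{ic\Phi_\alpha(x)}(\m+i\n)(x)\in\C^3$ exists, and
\begin{equation}\label{estw}
\big|\m+i\n-(1+i\delta)e^{-ic\Phi_\alpha}\W-\eps\B\big|\le\frac{8\beta x^2}{\alpha^3k^2}\qquad\text{for }x\ge1.
\end{equation}
\end{prop}

\begin{proof}
Let $x\ge1$ and put $E=\beta x^2/(\alpha^2k^2)$. We use $\alpha,\beta\le1$ throughout. From
\[
\eps=-\frac{\beta x}{2k},\qquad
\eps'=-\frac{\beta}{2k}\Big(1-\frac{\alpha x^2}2\Big),\qquad
\eta'=\frac{\alpha\beta x}{2k^2}\Big(2-\frac{\alpha x^2}2\Big)
\]
we get $|\eps'|\le\beta x^2/(2k)$ and $|\eta'|\le\beta x^3/k^2$. The formula
$\int_x^\infty s^3e^{-\gamma s^2}ds=\frac{1+\gamma x^2}{2\gamma^2}e^{-\gamma x^2}$, with $\gamma=\alpha/2$, gives
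\begin{equation}\label{tail}
\int_x^\infty\frac{\beta s^3}{k(s)^2}\,ds\le3E.
\end{equation}

Since $\delta=\frac12\int_x^\infty k\eps^2$, the integral $d(x)=\int_x^\infty k(\lambda-1)$ converges by \eqref{lambda}. The phase $\Theta=c\Phi_\alpha-d$ satisfies $\Theta'=k\lambda$, so Lemma~\ref{lem:id} gives
\[
|(e^{i\Theta}\z)'|\le3|\eps\eps'|+|\eta'|\le\frac{2\beta x^3}{k^2}.
\]
By \eqref{tail}, $e^{i\Theta}\z$ has a limit $\W$, and
\begin{equation}\label{A}
|\z-e^{id}e^{-ic\Phi_\alpha}\W|\le6E.
\end{equation}
As $\eps$, $\eta$ and $d$ tend to $0$, this $\W$ is the limit in the statement. In particular $|\W|=\sqrt2$.

It remains to replace $\z$ by $\m+i\n-\eps\B$ and $e^{id}$ by $1+i\delta$ in \eqref{A}. First, by \eqref{lambda} and \eqref{estb},
\begin{equation}\label{B}
|\z-(\m+i\n-\eps\B)|\le|\eps|\,|\bb-\B|+\frac{\eps^2}2+|\eta|
\le\Big(\frac{\sqrt2}2+\frac18+\frac12\Big)E\le\frac32E.
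\end{equation}
Second, $\eps^2/2-(\lambda-1)=(\lambda-1)^2/2\le|\eps|^3/4$ by \eqref{lambda}. Hence, by \eqref{tail},
\[
0\le\delta-d\le\frac14\int_x^\infty k|\eps|^3\le\frac3{32}E.
\]
The Cauchy--Schwarz inequality and the formula above, now with $\gamma=\alpha/4$, give
\[
\delta^2\le\frac{\beta^4}{64c^2}\int_x^\infty se^{-\alpha s^2/4}ds\int_x^\infty s^3e^{-\alpha s^2/4}ds
=\frac{\beta^4}{64k^2}\cdot\frac2\alpha\cdot\frac{8+2\alpha x^2}{\alpha^2}\le\frac{5E}{16\alpha}.
\]
Therefore
\begin{equation}\label{C}
|e^{id}-1-i\delta|\le|\delta-d|+\frac{\delta^2}2\le\frac{E}{4\alpha}.
\end{equation}
By \eqref{A}, \eqref{B} and \eqref{C}, the left-hand side of \eqref{estw} is at most $(6+\frac32+\frac{\sqrt2}4)E/\alpha\le8E/\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Part (i) holds because $\m$ is a smooth solution of \eqref{profile} with $|\m'|=k$.

For (ii), let $S=\operatorname{diag}(1,-1,-1)\in SO(3)$. Equation \eqref{profile} is invariant under $x\mapsto-x$, so $S\m(-x)$ is a solution. It has the same value and the same derivative at $0$ as $\m$. By \eqref{unique},
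\begin{equation}\label{parity}
\m(-x)=S\m(x).
\end{equation}

For (iii), write $\B=(B_1,B_2,B_3)$ and $W_j=\rho_je^{i\phi_j}$, with $\rho_j\ge0$ and $\phi_j\in[0,2\pi)$. The $j$-th component of \eqref{estw} reads
\[
m_j+in_j=(1+i\delta)\rho_je^{-i\theta_j}+\eps B_j+r_j+i\tilde r_j,
\]
with real $r_j$, $\tilde r_j$ satisfying \eqref{rem}. The real part is \eqref{asym}, and the imaginary part multiplied by $k$ is \eqref{asymder}. The matrix with rows $\m,\n,\bb$ is orthogonal, so $m_j^2+n_j^2+b_j^2=1$. Letting $x\to\infty$ gives $\rho_j^2+B_j^2=1$. The other two identities say that $|\W|^2=2$ and $|\B|^2=1$.

Part (iv) follows from \eqref{parity} and \eqref{asym}, since the last three terms of \eqref{asym} vanish at infinity.

For (v), the second equation in \eqref{frenet} gives
\[
\m=\eps\bb-\frac{\n'}k=-\Big(\frac{\n}{k}\Big)'-\frac{x}{2k}(\alpha\n+\beta\bb).
\]
Set $\ell=\sqrt{T-t}$, substitute $x=\ell y$ and integrate by parts on a bounded interval. The boundary terms vanish as the endpoints tend to $\pm\infty$, because $1/k\to0$. We obtain
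\[
\int_\R\M(x,t)\cdot\vp(x)\,dx
=\ell\int_\R\Big(\ell\,\n(y)\cdot\vp'(\ell y)-\frac y2(\alpha\n+\beta\bb)(y)\cdot\vp(\ell y)\Big)\frac{dy}{k(y)}.
\]
The integral on the right converges absolutely and is bounded uniformly for $\ell\le1$. So the left-hand side is $O(\sqrt{T-t})$ as $t\to T^-$.\qed

\section{The limit circles. Theorem~\ref{thm:circles}}\label{sec:circles}

Fix $x\ge1$, and consider the rotation that takes $\bb(x)$ to $\B=\B^+$ about an axis orthogonal to both vectors. As $\bb(x)$ lies on the equator of this rotation, no point of $\Sph$ is moved by more than $|\bb(x)-\B|$. As $\m(x)$ is orthogonal to $\bb(x)$, its image lies on $\boC^+$. Hence
\[
\dist(\m(x),\boC^+)\le|\bb(x)-\B|,
\]
and \eqref{estb} gives \eqref{dist} for $x\ge1$. The case $x\le-1$ follows from \eqref{parity}, because $S\B^+=-\B^-$ and so $S\boC^+=\boC^-$. Evaluating \eqref{dist} at $x/\sqrt{T-t}$ gives the statement about $\M$, and (i) is proved.

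Finally, $b_1(0)=0$, so the first bound in \eqref{estb} yields
\[
\cos\vartheta=2B_1^2-1\le-1+2|\bb(0)-\B|^2\le-1+\frac{4\beta^2}{e\alpha c^2}.
\]
The remaining assertions of (ii) follow, since $4/e<2\pi$ and $\arccos$ is decreasing.\qed

\end{document}
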